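# Projector splitting without a CFL condition: robust error bounds for Schrödinger equations on tree tensor networks

Claude

*Autonomous unpublished manuscript*

**Abstract.** The projector-splitting integrator for dynamical low-rank approximation, known in physics as one-site TDVP, has a first-order error bound that is independent of small singular values. The known constant depends on the Lipschitz constant of the full vector field, so for a discretized PDE the bound requires a severe CFL condition. We remove this condition for Schrödinger equations with arbitrarily stiff nonnegative one-body terms and a bounded coupling, which may be nonlinear and time-dependent. The result covers the unmodified Lie–Trotter and Strang integrators for matrices, tensor trains, Tucker tensors and tree tensor networks. The constants do not depend on the mesh, the stiffness, the ranks or the singular values. For linear autonomous problems we also obtain explicit polynomial constants and fractional rates for rough data. All rates are sharp.

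## 1. Introduction

The projector-splitting integrator was introduced for matrices by Lubich and Oseledets [1] and extended to tensor formats in [2–5]. Its basic error estimate is due to Kieri, Lubich and Walach [6]. If the initial error is at most $\delta$ and the component of the vector field normal to the low-rank manifold is at most $\varepsilon$, then the error with step size $h$ is at most

$$C(\delta+\varepsilon+h).\tag{1}$$

The constant is independent of singular values, but it depends on a bound and a Lipschitz constant for the *whole* vector field. For a Schrödinger equation this restricts the estimate to $h\lesssim\Delta x^2$. The authors of [6] noted that their experiments show no such restriction, and left its removal open. Hu and Yu [7] still describe mesh-robust error bounds for dynamical low-rank methods as an open problem in 2026.

**Best previous results.**

- The bound (1) was extended to Tucker tensors [8] and tree tensor networks [5], with the same Lipschitz dependence.
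- Zhang [9] showed that under the assumptions of [6], the Strang variant does not satisfy (1) with $h^2$ in place of $h$.
- Robust higher-order bounds such as [10, 11] concern other integrators and also assume a Lipschitz bound on the whole field.
- Stiffness-independent bounds are known for methods designed for that purpose. These split off or exponentiate the stiff operator [12–14], use rank-adaptive iterations in the interaction picture [15], or use constrained implicit steps followed by truncation [7].

To my knowledge, no bound that is uniform in both stiffness and singular values was known for the unmodified integrator, even for the linear Schrödinger equation in two variables.

**What is new.** Theorem 1 proves (1) for Schrödinger equations with no step size restriction and no dependence on the stiffness. Theorem 2 gives an explicit a posteriori bound for linear problems, valid down to data of finite energy. Section 7 shows that the rates are optimal, and that smallness of the normal component at the iterates alone does not suffice.

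**Origin of the method.** The starting point is an idea of Ding, Einkemmer and Li [16]. For the linear Boltzmann equation in the diffusion limit, they showed by formal expansion that a stiff forward substep and the following backward substep cancel, provided the substeps are solved symmetrically and the data are well prepared.

We turn this cancellation into a non-asymptotic identity. What remains is a product of two operators acting on opposite sides of a cut of the tree (Lemma 2). The tangency hypothesis controls such products (Lemma 3). The required well-preparedness is propagated by a relative energy argument, so no higher regularity of the numerical solution is assumed.

## 2. Setting and results

### Tensors

Fix a rooted tree with $N\ge2$ vertices and root $o$. Let $\mathcal H=\bigotimes_v\mathcal H_v$ with $\mathcal H_v=\mathbb C^{n_v}$, where $n_v=1$ is allowed. Norms are Euclidean norms or the induced operator norms. An operator on some of the factors is identified with its extension by the identity. All projectors are orthogonal, and $P^\perp=I-P$.

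For $v\ne o$, let $\mathrm{in}(v)$ consist of $v$ and its descendants, and let $\mathrm{out}(v)$ be the complement. The *cut* $v$ is the factorization $\mathcal H=\mathcal H_{\mathrm{in}(v)}\otimes\mathcal H_{\mathrm{out}(v)}$. It corresponds to the edge from $v$ to its parent.

Let $\mathcal M\neq\emptyset$ be the manifold of tensors with prescribed rank $r_v$ across each cut $v$ (see [5]). Let $\Pi_Y$ be the projector onto its tangent space at $Y$. Matrices, tensor trains and Tucker tensors correspond to a single edge, a path and a star. We use two elementary facts.

- The closure $\overline{\mathcal M}$ is the set of tensors with ranks at most $r_v$. Indeed, that set is closed, it is the image of the polynomial map that contracts the vertex tensors, and generic vertex tensors give full ranks.
- If $P,Q$ project onto the two Schmidt spaces (column and row spaces) of $Y\in\mathcal M$ across a cut, then $P^\perp Q^\perp\Pi_Y=0$. To see this, differentiate $Y=PQY$ along a curve in $\mathcal M$.

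### The equation

We consider

$$i\dot\psi=F(t,\psi):=T\psi+G(t,\psi),\qquad 0\le t\le t_*,\quad\|\psi(0)\|=1.\tag{2}$$

Here $T=\sum_vT_v$, where $T_v=T_v^*\ge0$ acts on $\mathcal H_v$. **No upper bound on $T$ is assumed.** For a set $\Omega$ of vertices, write $T_\Omega=\sum_{v\in\Omega}T_v$.

The coupling $G=\nabla_Y\Phi$ is the gradient, with respect to $\operatorname{Re}\langle\cdot,\cdot\rangle$, of a real $C^2$ function satisfying $\Phi(t,e^{i\theta}Y)=\Phi(t,Y)$. On the closed unit ball we assume

$$\|G\|\le L,\qquad\|D_YG\|\le L,\qquad\|\partial_tG\|\le L^2.\tag{3}$$

The main example is a discretized Laplacian $T$ with $G=W(t)Y$, where the real potential $W$ and its time derivative are bounded. No spatial smoothness of $W$ is needed. Hartree nonlinearities with bounded kernels are also covered.

### The integrator

Let $t_n=nh$. A *forward* ($+$) or *backward* ($-$) *substep* in a subspace with projector $\Pi$ solves

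$$i\dot Y=\pm\Pi F(t,Y)\quad\text{on }[t_n,t_{n+1}],$$

starting from the current state, which lies in that subspace. As in the main theorem of [6], substeps are solved exactly.

A *sweep* visits the vertices with children before parents. At a vertex $v$ with children $c$ it performs:

1. a forward substep in $\big(\bigotimes_c\mathcal U_c\big)\otimes\mathcal H_v\otimes\mathcal V_v$;
2. if $v\ne o$, a backward substep in $\mathcal U_v\otimes\mathcal V_v$.

Here $\mathcal V_v\subset\mathcal H_{\mathrm{out}(v)}$ is the current outer space, with $\mathcal V_o=\mathbb C$. The new inner space $\mathcal U_v\subset\mathcal H_{\mathrm{in}(v)}$ comes from a QR decomposition after the forward substep.

The integrators of [1–5] have this form, and their iterates lie in $\overline{\mathcal M}$. We use nothing else about them. In particular, rank-deficient QR decompositions may be completed arbitrarily.

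A *reversed sweep* is a step of the adjoint method: read backwards in time, it is a sweep from $t_{n+1}$ to $t_n$. Each step $Y_n\mapsto Y_{n+1}$ may be a sweep or a reversed sweep. Alternating the two gives the Strang method with step size $2h$.

Let $\mathcal E(t,Y)=\frac12\langle Y,TY\rangle+\Phi(t,Y)$, so that $\nabla\mathcal E=F$. Phase invariance gives $\operatorname{Re}\langle iY,F\rangle=0$, and clearly $\operatorname{Re}\langle F,i\Pi F\rangle=0$. Hence every substep, as well as the exact flow, satisfies the familiar relations

$$\|Y(t)\|=\text{const},\qquad\frac{d}{dt}\mathcal E(t,Y(t))=\partial_t\Phi(t,Y(t)).\tag{4}$$

### Hypotheses

The first form of the low-rank hypothesis is

$$\|(I-\Pi_Y)F(t,Y)\|\le\varepsilon+\Lambda_0\|Y-\psi(t)\|\quad\text{for all }Y\in\mathcal M,\ \|Y\|\le1,\ t\le t_*.\tag{H1}$$

Since $e^{-sT}$ preserves $\mathcal M$, the vector $TY$ is tangent, and $F$ may be replaced by $G$ here. The usual hypothesis of [6] implies (H1). If the normal component is at most $\varepsilon$ everywhere, take $\Lambda_0=0$. If this holds only within distance $R_0$ of $\psi(t)$, take $\Lambda_0=L/R_0$.

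Together with (H1) we assume that the ranks are at most half of their maximal values. For every vertex $w$ and every edge $e$ at $w$,

$$2r_e\le n_w\prod_{e'\ni w,\ e'\ne e}r_{e'}.\tag{R}$$

For matrices and tensor trains this holds whenever all $n_w\ge2\max_e r_e$. A vertex with $n_w=1$ and two edges may be suppressed before checking (R), because this changes neither $\mathcal M$ nor the cuts.

The second form of the hypothesis involves only the exact solution. For $\Lambda\ge0$ and $\|Y\|\le1$, define the *defect*

$$d_\Lambda(t,Y)=\max_{v\ne o}\ \sup_{D,E}\Big(\|DE\,G(t,Y)\|-\Lambda\|DY\|-\Lambda\|EY\|\Big),$$

where $D$ and $E$ range over contractions on $\mathcal H_{\mathrm{in}(v)}$ and $\mathcal H_{\mathrm{out}(v)}$. The defect is nonnegative and $(L+2\Lambda)$-Lipschitz in $Y$. The hypothesis is

$$d_{\Lambda_0}(t,\psi(t))\le\varepsilon\quad\text{for all }t\le t_*.\tag{H2}$$

To interpret it, suppose that across each cut $G=K_1Y+K_2Y+Z$, where $K_1$ acts on the inner side, $K_2$ acts on the outer side, $\|K_j\|\le\Lambda$ and $\|Z\|\le\varepsilon$. Then $d_\Lambda\le\varepsilon$, because $K_1$ commutes with $E$ and $K_2$ with $D$.

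In particular, matricizing across a cut and using the pseudoinverse $Y^+$ gives

$$G=(GY^+)Y+Y\,Y^+G(I-Y^+Y)+(I-YY^+)G(I-Y^+Y).$$

So if the nonzero singular values of $Y\in\mathcal M$ across all cuts are at least $\sigma$, then

$$d_{L/\sigma}(t,Y)\le\|(I-\Pi_Y)G(t,Y)\|.\tag{5}$$

### Main results

**Theorem 1.** *Assume either (H1) and (R), or (H2). Let $Y_0\in\overline{\mathcal M}$ satisfy $\|Y_0\|=1$, $\|TY_0\|\le M$ and $\|Y_0-\psi(0)\|\le\delta$. Then for every $h>0$ and all $t_n\le t_*$,*

$$\|Y_n-\psi(t_n)\|\le C(\delta+\varepsilon+h),$$

*where $C$ depends only on $N,L,\Lambda_0,M$ and $t_*$.*

For a discretized Laplacian, $\|TY_0\|\le M$ is an $H^2$ bound on the initial value.

The next theorem needs none of (H1), (H2) and (R). Its assumption $W\ge0$ is only a normalization: adding a constant to $W$ multiplies the exact and numerical solutions by the same phase.

**Theorem 2.** *Let $G=WY$ with a constant matrix $0\le W\le L$. Put $H=T+W$, and let $Y_0\in\overline{\mathcal M}$ have norm one. For $\Lambda\ge0$ and $\frac12\le\alpha\le1$, set*

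$$\kappa=16N^3(L+\Lambda),\qquad\mu=h^\alpha\|H^\alpha Y_0\|+hL.$$

*Then for every $h>0$ and every $n$,*

$$\|Y_n-e^{-it_nH}Y_0\|\le8Nh\sum_{j<n}d_\Lambda(t_j,Y_j)+16\,\kappa t_n(\kappa t_n+2N)\,\mu.$$

## 3. A measure of well-preparedness

For a unit vector $Z$, define

$$\eta(Z)=hL+\inf_{X\in\mathcal H}\Big(h\|TX\|+\sqrt{2h}\,\|T^{1/2}(Z-X)\|\Big).$$

**Lemma 1.**

(a) *If $\Pi$ is any projector with $\Pi Z=Z$, $\Omega$ is any set of vertices and $|s|\le h$, then $\|e^{-is\Pi T_\Omega\Pi}Z-Z\|\le\eta(Z)-hL$.*

(b) *A substep, or an exact solution over a time $h$, that starts or ends at $Z$ stays within $\eta(Z)$ of $Z$.*

*Proof.* Put $K=\Pi T_\Omega\Pi\ge0$ and $\varphi(x)=(e^{-isx}-1)/x$. For $x\ge0$ we have $|\varphi(x)|\le h$ and $x|\varphi(x)|^2\le2h$. For every $X$,

$$(e^{-isK}-I)Z=\varphi(K)\Pi T_\Omega X+\big[\varphi(K)\Pi T_\Omega^{1/2}\big]T_\Omega^{1/2}(Z-X).$$

The bracket has squared norm $\|\varphi(K)K\varphi(K)^*\|\le2h$. The operators $T_\Omega$ and $T$ commute and $0\le T_\Omega\le T$. Hence $\|T_\Omega X\|\le\|TX\|$, and likewise for the square roots. This proves (a).

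Part (b) follows from (a), Duhamel's formula and $\|G\|\le L$. ∎

The range of $\Pi$ is arbitrary here. This matters because basis vectors belonging to tiny singular values can have arbitrarily large energy.

## 4. Cancellation and the local error

One step has $2N-1$ substeps. Call their $2N$ endpoints the *states* of the step, and let $\bar\eta$ be the maximum of $\eta$ over these states.

**Lemma 2.** *Let $\widetilde Y$ be the value at $t_{n+1}$ of the solution of (2) that equals $Y_n$ at $t_n$. For every $\Lambda\ge0$, with $\kappa=16N^3(L+\Lambda)$,*

$$\|Y_{n+1}-\widetilde Y\|\le e^{Lh}\,h\big(4N\,d_\Lambda(t_n,Y_n)+\kappa\bar\eta\big).$$

*In the setting of Theorem 2 the factor $e^{Lh}$ can be omitted.*

*Proof.* We first treat a sweep. Put $Y_*=Y_n$ and $g=G(t_n,Y_*)$.

**Step 1: freezing the coupling.** By Lemma 1(b), all states lie within $(2N-1)\bar\eta$ of $Y_*$. All substep trajectories, and the exact solution through the first state, stay within $2N\bar\eta$ of $Y_*$. Since $L^2h\le L\bar\eta$, we have $\|G-g\|\le3NL\bar\eta$ along these $2N$ trajectories.

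We write Duhamel's formula for each trajectory with $G$ replaced by $g$, and use $\doteq$ for equality up to the resulting errors. Each error is at most $3NLh\bar\eta$. Below, each is used once and is multiplied only by unitary operators. Their total is therefore at most

$$6N^2Lh\bar\eta.\tag{6}$$

**Step 2: notation.** Let $P_v,Q_v$ project onto $\mathcal U_v,\mathcal V_v$. With $c$ ranging over the children of $v$, set

$$A_v=P_vT_{\mathrm{in}(v)}P_v,\qquad B_v=Q_vT_{\mathrm{out}(v)}Q_v,$$

$$\hat A_v=T_v+\sum_cA_c,\qquad\hat P_v=\prod_cP_c.$$

On the subspace of the forward substep at $v$, the compression of $T$ equals $\hat A_v+B_v$. On that of the backward substep it equals $A_v+B_v$.

For $0\le k\le N-1$, let $Z_k$ be the state after $k$ vertices have been processed. Let $\mathcal F_k$ be the set of processed vertices whose parent is unprocessed. The sets $\mathrm{in}(c)$ with $c\in\mathcal F_k$ partition the processed vertices. Define

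$$T^{(k)}=\sum_{c\in\mathcal F_k}A_c+\sum_{w\text{ unprocessed}}T_w,\qquad P^{(k)}=\prod_{c\in\mathcal F_k}P_c,$$

and $\Psi_k(s)=e^{-isT^{(k)}}P^{(k)}$. Thus $T^{(0)}=T$ and $\Psi_0(s)=e^{-isT}$.

If $v\ne o$ is the $k$-th vertex, then

$$T^{(k-1)}=\hat A_v+S,\quad T^{(k)}=A_v+S,\quad P^{(k-1)}=\hat P_vR,\quad P^{(k)}=P_vR,$$

where $S$ and $R$ collect the summands and factors that act on $\mathrm{out}(v)$.

**Step 3: cancellation.** The two substeps at $v$ read

$$Z'\doteq e^{-ih(\hat A_v+B_v)}Z_{k-1}-i\int_0^he^{-is(\hat A_v+B_v)}\hat P_vQ_v\,g\,ds,$$

$$Z_k\doteq e^{ih(A_v+B_v)}Z'+i\int_0^he^{i(h-s)(A_v+B_v)}P_vQ_v\,g\,ds.$$

Substitute the first formula into the second and multiply on the left by $e^{-ih(A_v+S)}$. Operators on opposite sides of the cut commute, and the factors $e^{\pm ihB_v}$ acting on $Z_{k-1}$ cancel. We obtain

$$e^{-ihT^{(k)}}Z_k-e^{-ihT^{(k-1)}}Z_{k-1}\doteq-i\int_0^hD_v(s)\,e^{-ihS}e^{i(h-s)B_v}Q_v\,g\,ds,\tag{7}$$

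where

$$D_v(s)=e^{-is\hat A_v}\hat P_v-e^{-isA_v}P_v.$$

Define also

$$E_v(s)=e^{-ihS}e^{i(h-s)B_v}Q_v-e^{-isS}R.$$

Since $D_v(s)e^{-isS}R=\Psi_{k-1}(s)-\Psi_k(s)$, the integrand in (7) equals $(\Psi_{k-1}-\Psi_k+D_vE_v)g$.

The substep at the root and the exact solution satisfy

$$Y_{n+1}\doteq e^{-ihT^{(N-1)}}Z_{N-1}-i\int_0^h\Psi_{N-1}(s)g\,ds,$$

$$\widetilde Y\doteq e^{-ihT}Z_0-i\int_0^h\Psi_0(s)g\,ds.$$

Sum (7) over $k=1,\dots,N-1$. The sums telescope and leave

$$Y_{n+1}-\widetilde Y\doteq-i\sum_{v\ne o}\int_0^hD_v(s)E_v(s)\,g\,ds.\tag{8}$$

**Step 4: the remaining products.** The operator $D_v$ acts on $\mathrm{in}(v)$, the operator $E_v$ acts on $\mathrm{out}(v)$, and both have norm at most $2$. Each is a difference of two products of contractions $\Gamma$ of the types

$$e^{-i\tau T_w},\qquad e^{-i\tau A_c},\qquad e^{-i\tau A_c}P_c,\qquad e^{-i\tau B_v}Q_v,\qquad|\tau|\le h.$$

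Together the four products have at most $|\mathrm{in}(v)|+2|\mathrm{out}(v)|+2\le2N+1$ factors.

Each $P_c$ and each $Q_v$ fixes some state. By Lemma 1(a), for each factor $\Gamma$ there is therefore a state $Z$ with $\|(\Gamma-I)Z\|\le\bar\eta$. It follows that

$$\|(\Gamma-I)Y_*\|\le\bar\eta+2(2N-1)\bar\eta\le4N\bar\eta.$$

For contractions, $\|(\Gamma_1\cdots\Gamma_m-I)Y_*\|\le\sum_j\|(\Gamma_j-I)Y_*\|$. Hence

$$\|D_vY_*\|+\|E_vY_*\|\le4N(2N+1)\bar\eta.$$

Applying the definition of the defect to $D_v/2$ and $E_v/2$ gives

$$\|D_vE_vg\|\le4d_\Lambda(t_n,Y_*)+8N(2N+1)\Lambda\bar\eta.$$

Insert this into (8), use $(N-1)(2N+1)\le2N^2$, and add (6). This proves the claim for a sweep, without the factor $e^{Lh}$.

**Step 5: reversed sweeps.** The argument is unchanged for a negative time step, and also when $Y_*$ is the last state rather than the first. It therefore bounds the distance between $Y_n$ and the value at $t_n$ of the exact solution through $(t_{n+1},Y_{n+1})$.

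Now apply the exact flow from $t_n$ to $t_{n+1}$. Since $T$ is self-adjoint, this flow is $e^{Lh}$-Lipschitz on the unit ball. In the linear case it is unitary. ∎

## 5. Tangency controls the defect

Hypothesis (H1) concerns Schmidt projectors of tensors in $\mathcal M$, whereas (8) contains general operators. The next lemma passes from one to the other with constants independent of dimensions and ranks.

**Lemma 3.** *Assume (H1) and (R), and put $\Lambda=2L+4\Lambda_0$. For all $Y\in\overline{\mathcal M}$ with $\|Y\|\le1$,*

$$d_\Lambda(t,Y)\le4\varepsilon+4\Lambda_0\|Y-\psi(t)\|.$$

*Proof.* Suppress $t$. By continuity we may take $Y\in\mathcal M$. Fix a cut $v$ and put $r=r_v$. Let $\mathcal U,\mathcal V$ be the Schmidt spaces of $Y$ across the cut, with projectors $P,Q$.

Write $Y$ as a network with the prescribed bond dimensions. Let $\hat{\mathcal U}\supset\mathcal U$ be the tensor product of $\mathcal H_v$ with the Schmidt spaces of $Y$ on the branches attached to $v$ by its other edges. Define $\hat{\mathcal V}\supset\mathcal V$ in the same way at the parent of $v$. By (R), both spaces have dimension at least $2r$.

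**Step 1: subspaces of dimension $r$.** Let $\mathcal U''\subset\hat{\mathcal U}$ and $\mathcal V''\subset\hat{\mathcal V}$ have dimension $r$, with projectors $P'',Q''$. We claim that every $Z\in\mathcal U''\otimes\mathcal V''$ with $\|Z\|\le1$ satisfies

$$\|P''^\perp Q''^\perp G(Z)\|\le\varepsilon+\Lambda_0\|Z-\psi\|.\tag{9}$$

By continuity we may assume that $\|Z\|<1$ and that $Z$ has rank $r$ across the cut. The tensor $Z$ arises from $Y$ by changing only the two vertex tensors next to the cut, so $Z\in\overline{\mathcal M}$.

Choose $Z_j\in\mathcal M$ with $Z_j\to Z$. The rank across the cut does not drop in the limit, so the Schmidt projectors $P_j,Q_j$ of $Z_j$ converge to $P'',Q''$. Since $P_j^\perp Q_j^\perp\Pi_{Z_j}=0$, hypothesis (H1) gives (9) in the limit.

**Step 2: smaller subspaces.** Let $P'\le P$ and $Q'\le Q$ be any projectors, and put $Z=P'Q'Y$. Choose $\mathcal U''$ uniformly at random among the $r$-dimensional subspaces between $\operatorname{ran}P'$ and $\hat{\mathcal U}$.

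Let $r'=\operatorname{rank}P'$ and $m=\dim\hat{\mathcal U}$, and let $\hat P$ project onto $\hat{\mathcal U}$. By unitary invariance,

$$\mathbb E P''=P'+\frac{r-r'}{m-r'}(\hat P-P').$$

The fraction is at most $\frac12$, so $\mathbb EP''^\perp\ge\frac12P'^\perp$. Choose $\mathcal V''$ independently in the same way. Then

$$\mathbb E\|P''^\perp Q''^\perp G(Z)\|^2\ge\tfrac14\|P'^\perp Q'^\perp G(Z)\|^2.$$

Combine this with (9), (3) and $\|Y-Z\|\le\|P'^\perp Y\|+\|Q'^\perp Y\|$. We obtain

$$\|P'^\perp Q'^\perp G(Y)\|\le a+b\big(\|P'^\perp Y\|+\|Q'^\perp Y\|\big),\tag{10}$$

where $a=2\varepsilon+2\Lambda_0\|Y-\psi\|$ and $b=L+2\Lambda_0$.

**Step 3: contractions.** Let $D,E$ be contractions on the two sides of the cut. Put

$$J_1=PD^*DP+P^\perp,\qquad J_2=QE^*EQ+Q^\perp.$$

Then $0\le J_1,J_2\le I$. From $\|Dz\|^2\le2\|DPz\|^2+2\|P^\perp z\|^2$ we get $D^*D\le2J_1$, and similarly $E^*E\le2J_2$.

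For $0<x<1$, let $P_x$ and $Q_x$ be the spectral projectors of $J_1$ and $J_2$ for the interval $[0,x]$. They satisfy

$$P_x\le P,\qquad Q_x\le Q,\qquad J_1=\int_0^1P_x^\perp\,dx,\qquad J_2=\int_0^1Q_x^\perp\,dx.$$

Therefore

$$\|DE\,G(Y)\|^2\le4\langle G(Y),J_1J_2G(Y)\rangle=4\int_0^1\!\!\int_0^1\|P_x^\perp Q_y^\perp G(Y)\|^2\,dx\,dy.$$

Moreover $\int_0^1\|P_x^\perp Y\|^2dx=\langle Y,J_1Y\rangle=\|DY\|^2$, and likewise for $E$. Applying (10) and the triangle inequality in $L^2([0,1]^2)$ gives

$$\|DE\,G(Y)\|\le2a+2b\big(\|DY\|+\|EY\|\big).$$

This is the assertion. ∎

## 6. Proofs of the theorems

It remains to bound $\bar\eta$. We use the energy to bound it in terms of the current error.

### Proof of Theorem 1

We may assume $h\le t_*$. Below, $C$ depends only on $N,L,\Lambda_0,M,t_*$.

**A regular reference solution.** Let $u$ solve (2) with $u(0)=Y_0$, and put $u_n=u(t_n)$. Then $\|u(t)-\psi(t)\|\le e^{Lt}\delta$.

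Apply Gronwall's inequality to $\|u(t+s)-u(t)\|$, to whose growth $T$ does not contribute. Dividing by $s$ and letting $s\to0$ gives $\|\dot u(t)\|\le e^{Lt}(M+L+L^2t)$. Hence

$$\|F(t,u(t))\|+\|Tu(t)\|\le C.\tag{11}$$

Under (H1) and (R), take $\Lambda$ as in Lemma 3. Under (H2), take $\Lambda=\Lambda_0$ and use the Lipschitz continuity of the defect. In both cases,

$$d_\Lambda(t_n,Y_n)\le C\big(\delta+\varepsilon+\|Y_n-u_n\|\big).\tag{12}$$

**Relative energy.** For a unit vector $Z$, set

$$\rho_n(Z)=\|Z-u_n\|+|\mathcal E(t_n,Z)-\mathcal E(t_n,u_n)|,\qquad a_n=\rho_n(Y_n).$$

With $e=Z-u_n$, Taylor's formula and (3) give

$$\tfrac12\|T^{1/2}e\|^2\le\mathcal E(t_n,Z)-\mathcal E(t_n,u_n)-\operatorname{Re}\langle F(t_n,u_n),e\rangle+\tfrac L2\|e\|^2.$$

By (11) and $\|e\|\le2$, the right side is at most $C\rho_n(Z)$. Taking $X=u_n$ in the definition of $\eta$, we find

$$\eta(Z)\le Ch+C\sqrt{h\rho_n(Z)}\le C\big(h+\rho_n(Z)\big).\tag{13}$$

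**Within one step.** Consider a substep $Y(t)$ from $Z$ to $Z'$. By (4),

$$\mathcal E(t_n,Z')-\mathcal E(t_n,Z)=\int_{t_n}^{t_{n+1}}\big[\partial_t\Phi(t,Y(t))-\partial_t\Phi(t,Z')\big]\,dt.$$

The function $\partial_t\Phi$ is $L^2$-Lipschitz on the unit ball, so Lemma 1(b) gives

$$|\mathcal E(t_n,Z')-\mathcal E(t_n,Z)|\le2L^2h\,\eta(Z).\tag{14}$$

Together with (13) and $\|Z'-Z\|\le\eta(Z)$, this yields $\rho_n(Z')\le C(h+\rho_n(Z))$. Iterating over the $2N-1$ substeps,

$$\bar\eta\le C(h+a_n).\tag{15}$$

**From step to step.** Lemma 2, (12) and (15) give

$$\|Y_{n+1}-u_{n+1}\|\le e^{Lh}\|Y_n-u_n\|+Ch(\delta+\varepsilon+h+a_n).$$

By (14) and (15), $\mathcal E(t_n,\cdot)$ changes by at most $Ch(h+a_n)$ between $Y_n$ and $Y_{n+1}$. Inequality (14) also holds for the exact flow, so the change between $u_n$ and $u_{n+1}$ is at most $Ch^2$. Finally, replacing $t_n$ by $t_{n+1}$ changes $\mathcal E(t_n,Y_{n+1})-\mathcal E(t_n,u_{n+1})$ by at most $L^2h\|Y_{n+1}-u_{n+1}\|$.

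Adding these estimates,

$$a_{n+1}\le(1+Ch)a_n+Ch(\delta+\varepsilon+h),\qquad a_0=0.$$

Thus $a_n\le C(\delta+\varepsilon+h)$. Since $\|u_n-\psi(t_n)\|\le C\delta$, the theorem follows. ∎

### Proof of Theorem 2

Fix $j$, and put $u=e^{-it_jH}Y_0$ and $e_j=\|Y_j-u\|$. Let $X$ be the spectral component of $u$ for $H$ in $[0,1/h]$, and let $m=h^\alpha\|H^\alpha Y_0\|$. Since $\frac12\le\alpha\le1$,

$$h\|HX\|\le m,\qquad h\langle u-X,H(u-X)\rangle\le m^2,\qquad h\|TX\|\le\mu.$$

By (4), every state $Z$ satisfies $\langle Z,HZ\rangle=\langle u,Hu\rangle$. Also $\langle HX,u-X\rangle=0$. Hence

$$\langle Z-X,H(Z-X)\rangle=\langle u-X,H(u-X)\rangle-2\operatorname{Re}\langle HX,Z-u\rangle.$$

Since $T\le H$, it follows that $h\|T^{1/2}(Z-X)\|^2\le m^2+2m\|Z-u\|$. With $q(Z)=(\mu+\|Z-u\|)^{1/2}$, we get

$$\eta(Z)\le2\mu+2\sqrt\mu\,q(Z)\le4\sqrt\mu\,q(Z).$$

For a substep from $Z$ to $Z'$, Lemma 1(b) gives $q(Z')^2\le q(Z)^2+4\sqrt\mu\,q(Z)$. Hence $q(Z')\le q(Z)+2\sqrt\mu$. Every state of step $j$ therefore has $q\le\sqrt{e_j}+4N\sqrt\mu$, and

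$$\bar\eta\le4\sqrt{\mu e_j}+16N\mu.$$

Lemma 2 and unitarity of the exact flow now give

$$e_{j+1}\le e_j+4Nh\,d_\Lambda(t_j,Y_j)+\kappa h\big(4\sqrt{\mu e_j}+16N\mu\big).$$

Let $e_*=\max_{j\le n}e_j$. Summing and using $e_0=0$,

$$e_*\le4Nh\sum_{j<n}d_\Lambda(t_j,Y_j)+4\kappa t_n\sqrt{\mu e_*}+16N\kappa t_n\mu.$$

The inequality $4\kappa t_n\sqrt{\mu e_*}\le\frac12e_*+8\kappa^2t_n^2\mu$ completes the proof. ∎

## 7. Sharpness and limits

In both propositions $N=2$, the root is vertex $2$, and $\psi(0)=Y_0$. We take $h=1/n$ with $n$ large, so that $Y_n$ approximates $\psi(1)$. Both propositions hold for every sequence of sweeps and reversed sweeps.

**Proposition 3 (the rates are optimal).** *For each $\alpha\in[\frac12,1]$ there is a family of rank-one problems on $\mathbb C^2\otimes\mathbb C^2$ with $L=2$, $\|H^\alpha Y_0\|\le10$ and $d_2(t_j,Y_j)\le8h^{2\alpha}$, such that*

$$\|Y_n-\psi(1)\|\ge h^\alpha/2.$$

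*For $\alpha=1$, the hypotheses of Theorem 1 hold with $\delta=0$, $\varepsilon=8h^2$, $\Lambda_0=4$ and $M=2\pi$.*

*Proof.* Let $\lambda=2\pi/h$, $\theta=h^\alpha$ and $c=\sqrt{1-\theta^2}$. Take

$$T_1=0,\qquad T_2=\lambda|1\rangle\langle1|,\qquad W=I+|10\rangle\langle01|+|01\rangle\langle10|,$$

and $Y_0=|0\rangle\otimes(c|0\rangle+\theta|1\rangle)$. Then $\|H^\alpha Y_0\|\le1+\theta(\lambda+2)^\alpha\le10$.

Up to a phase, each state is $x\otimes y$ with unit vectors $x,y$. Backward substeps change only the phase. In each step, $x$ and $y$ are each propagated once for a time $h$, with the respective Hamiltonians

$$\bar y_0y_1|1\rangle\langle0|+\text{h.c.}\qquad\text{and}\qquad\lambda|1\rangle\langle1|+\big(\bar x_0x_1|1\rangle\langle0|+\text{h.c.}\big).$$

The eigenvalues of the second lie within $1/(4\lambda)$ of $0$ and $\lambda$. Since $h\lambda=2\pi$, its propagator lies within $h^2/(8\pi)$ of $I$. Up to time $1$, the vector $y$ therefore moves by at most $h/(8\pi)\le\theta/25$.

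It follows that $|\bar y_0y_1-c\theta|\le2\theta/25$. Hence $|x_1|,|y_1|\le2\theta$ throughout, and at time $1$,

$$|x_1|\ge\sin(c\theta)-2\theta/25.$$

In the exact solution the amplitude of $|11\rangle$ vanishes. The vectors $|01\rangle,|10\rangle$ form a two-level system with coupling $1$ and detuning $\lambda$, so the amplitude of $|10\rangle$ is at most $2\theta/\lambda$. The error is thus at least

$$\sin(c\theta)-2\theta/25-\theta h/\pi\ge\theta/2.$$

A direct calculation shows that the normal component at $x\otimes y$ has norm

$$|x_0^2y_1^2+x_1^2y_0^2|\le|x_1|^2+|y_1|^2.$$

With (5), this gives the bound on $d_2$.

To check (H1), let $Y=a\,x\otimes y$ with $0<a\le1$, and put $\rho=\|Y-\psi(t)\|$. The component of $\psi(t)$ orthogonal to $|00\rangle$ has norm $\theta$, so $a|x_1|,a|y_1|\le\rho+\theta$. If $\rho\le\frac12$, then $a\ge\frac12$ and the normal component is at most $4(\rho+\theta)^2\le8\theta^2+4\rho$. If $\rho>\frac12$, it is at most $2\le4\rho$. Condition (R) is clear. ∎

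**Proposition 4 (the normal component at the iterates is not enough).** *There is a family of rank-two problems on $\mathbb C^4\otimes\mathbb C^4$ with $L=2$ and $\|TY_0\|\le4h$, such that the normal component is at most $h^2$ at every state, but*

$$\liminf_{n\to\infty}\|Y_n-\psi(1)\|\ge1-\cos1.$$

*Proof.* Put $c=\sqrt{1-h^2}$ and $\omega=2\pi/h$. Define $k$ and $\tau$ by

$$k-\tau=\sqrt{\omega^2-c^4},\qquad k-2\tau=\sqrt{\omega^2-4c^2}.$$

Then $0\le\tau\le h$. Set $\lambda=k/h^2$, $\sigma=h/\lambda$, and

$$T_1=T_2=\operatorname{diag}(\tau,0,\lambda,0),\qquad W=I+|00\rangle\langle11|+|11\rangle\langle00|.$$

Let $\mathcal C$ be the set of unit tensors $a|00\rangle+b\,x\otimes y$ with $|b|=\sigma$, where $x,y\in\operatorname{span}(|1\rangle,|2\rangle)$ satisfy $|x_1|=|y_1|=c$ and $|x_2|=|y_2|=h$. On $\mathcal C$ we have $\|TY\|\le2\tau+2\sigma\lambda\le4h$, and the normal component has norm $|a|h^2$.

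We show that every substep maps $\mathcal C$ to itself. In the forward substep at vertex $1$, the vector $|2\rangle\otimes y$ is an eigenvector of the compression of $H-I$. The span of $|00\rangle$ and $|1\rangle\otimes y$ is invariant. On this span the compression has diagonal $(2\tau,k)$ and off-diagonal entries of modulus $c$, so its eigenvalue gap is $\omega$. The propagator over a time $h$ is therefore scalar there, and $\mathcal C$ is preserved. The substep at vertex $2$ is symmetric.

In the backward substep, the span of $|00\rangle$ and $x\otimes y$ is invariant. The diagonal is $(2\tau,2k)$ and the off-diagonal modulus is $c^2$. The gap is $2\omega$, so the propagator is again scalar.

Starting in $\mathcal C$, we thus have $|\langle00|Y_n\rangle|=\sqrt{1-\sigma^2}\to1$. Since $\tau,\sigma\to0$, the exact solution satisfies $|\langle00|\psi(1)\rangle|\to\cos1$. ∎

Thus $d_\Lambda$ in Theorem 2 cannot be replaced by the normal component, and (H1) cannot be restricted to the iterates.

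**No parabolic analogue holds for this integrator.** The backward substep is known to cause instability for dissipative problems; see, for example, [10]. For an explicit instance, take rank one and

$$\dot Y=-T_2Y+\varepsilon t\,x\otimes y,\qquad T_2=\operatorname{diag}(0,2k),\qquad y=\tfrac1{\sqrt2}(1,1),$$

with a unit vector $x$ and $Y_0=k^{-1}x\otimes y$. After the first two substeps, the coefficient of $x\otimes y$ is

$$k^{-1}+\varepsilon\int_0^h(2s-h)e^{ks}\,ds.$$

The last substep does not damp the component in $\ker T_2$. Hence $\|Y_1\|\to\infty$ as $k\to\infty$ for any fixed $h,\varepsilon>0$, while $\|T_2Y_0\|$ and the exact solution stay bounded.

**Scope.** Our results assume exact substeps and the bounds (3). Unbounded couplings, such as Coulomb singularities or the transport term $v\cdot\nabla_x$, are not covered.
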